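# Maintaining the discrete Fréchet distance under edits: the exponent is 4/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exact Fréchet distance of two curves of complexity at most $n$ whose vertices are inserted, deleted and moved. Edit distance can be maintained in near-linear time per edit and dynamic time warping in $\tilde O(n^{3/2})$ time, but the corresponding question for the Fréchet distance has been open. We settle it for the discrete Fréchet distance, up to subpolynomial factors and assuming the Strong Exponential Time Hypothesis (SETH). We give a deterministic data structure that reports the exact distance after each edit in $O(n^{4/3}\log^4 n)$ worst-case time, in any metric space. Conversely, time $O(n^{4/3-\varepsilon})$ per operation would refute SETH for every $\varepsilon>0$. The lower bound allows arbitrary polynomial preprocessing, uses only curves in 1D, and also holds for the continuous Fréchet distance.

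## 1 Introduction

The Fréchet distance of two curves of complexity $n$ can be computed in roughly quadratic time, both in the continuous version of Alt and Godau [AG95] and in the discrete version of Eiter and Mannila [EM94]. The fastest known algorithms save about two logarithmic factors [CH26]. Bringmann [Bri14] showed that a polynomial saving would contradict SETH, and this remains true in 1D [BOS19]. These results leave open how much work is needed when a single vertex changes. Recomputation takes quadratic time. The static lower bound, spread over $n$ insertions, only excludes time $O(n^{1-\varepsilon})$ per edit.

In this paper, we close this gap for the discrete Fréchet distance.

**Dynamic similarity measures.** Charalampopoulos, Kociumaka and Mozes [CKM20] maintain the edit distance in $\tilde O(n)$ time per edit. The dynamic problem for dynamic time warping (DTW) was introduced by Nishi et al. [NNIBT20]. Bringmann, Fischer, van der Hoog, Kipouridis, Kociumaka and Rotenberg [BFH+24] solved it in $O(n^{3/2}\log n)$ time per operation. They proved a matching lower bound under the Negative-$k$-Clique Hypothesis, of which a refutation has since been announced [AV26]. They also point out that the Fréchet distance had not been studied dynamically. Their method rewrites full boundary-to-boundary tables for blocks of side $\sqrt n$, so a direct adaptation cannot beat $n^{3/2}$. Van der Hoog, Rotenberg and Wong [HRW24] support edits at the ends of a $c$-packed curve, with approximate answers. We know of no earlier strongly subquadratic bound for the exact distance under general edits.

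**Reachability in grids.** For a fixed threshold, deciding the discrete Fréchet distance is a reachability problem in a directed grid. Since monotone paths cannot pass each other without meeting, reachability across a block has a linear-size description. This idea goes back to [AG95]. Ben Avraham, Kaplan and Sharir [BKS15] and Bringmann, Künnemann and Nusser [BKN21] used it in hierarchies of blocks under changes of single cells; see [KW26] for recent work on general planar graphs. We use the same kind of hierarchy. Our difficulty is that one edit can move the distance to a threshold for which nothing has been computed, while the descriptions for all thresholds together have quadratic size.

**Techniques.** For all thresholds at once, we store only the answers for those entry points of a block that reach few exits. Every other entry point reaches one of a small set of *hubs*. Planarity then shows that the information we did not store can be recovered at query time, in time nearly linear in the number of hubs.

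The lower bound encodes satisfiability in paths whose slope depends on the threshold. Paths that fall behind must be blocked. We arrange the obstacles in a hierarchy, so that most of them stay in place when the threshold changes. Grid constructions for dynamic lower bounds appear in [AD16, BFH+24]. Splitting the variables to absorb polynomial preprocessing is a standard device [AV14].

**Our Results.** For every $4\le w\le n$, we obtain a deterministic data structure with update time $O(nw\log^3 n)$ and query time $O((n/w)^2\log^4 n)$ for the exact discrete Fréchet distance (Theorem 9). Both bounds hold in the worst case. Taking $w\approx n^{1/3}$ gives $O(n^{4/3}\log^4 n)$ time per edit.

Under SETH, the exponent $4/3$ cannot be improved (Theorem 10). This holds even if one curve never changes, the other undergoes only substitutions, and both lie in $\mathbb R$. The same lower bound holds for the continuous Fréchet distance, for which we do not have a matching algorithm.

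## 2 Preliminaries

A curve is a non-empty sequence of points in a metric space. We assume that distances can be evaluated and compared in constant time. A *traversal* of $P=\langle P(1),\dots,P(|P|)\rangle$ and $Q=\langle Q(1),\dots,Q(|Q|)\rangle$ is a sequence of index pairs from $(1,1)$ to $(|P|,|Q|)$ in which each step increases one or both indices by one. The *discrete Fréchet distance* $d_{dF}(P,Q)$ is the minimum, over all traversals, of the largest distance $d(P(i),Q(j))$ that occurs. For curves in $\mathbb R$, the *continuous Fréchet distance* $d_F(P,Q)$ is defined in the same way from continuous non-decreasing parametrizations of the linear interpolations. We have $d_F\le d_{dF}$.

An *edit* inserts, deletes or substitutes one vertex. Throughout, $n$ is a known upper bound on both complexities. SETH [IP01] states that for every $\varepsilon>0$ there is a $k$ such that $k$-SAT with $v$ variables cannot be solved in $O(2^{(1-\varepsilon)v})$ time.

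### 2.1 Networks and blocks

A *network* is a vertex-weighted acyclic digraph drawn without crossings in a disk. It has sources $x_1<\dots<x_k$, called *inputs*, and sinks $y_1<\dots<y_k$, called *outputs*. These *ports* have weight zero and lie on the boundary in the cyclic order $x_1,\dots,x_k,y_k,\dots,y_1$.

For a threshold $\delta$, a vertex *reaches* another if some path between them uses only weights at most $\delta$. We write $R(x)$ for the set of outputs reached by an input $x$. An input is *live* if it reaches an output, and an output is *live* if some input reaches it. For live $x$, let $\mathrm{lo}(x)=\min R(x)$ and $\mathrm{hi}(x)=\max R(x)$. Every definition and statement about inputs has a mirror image for outputs, obtained by reversing all edges.

The next lemma collects consequences of the crossing argument of [AG95, BKS15].

**Lemma 1.** *Fix a network and a threshold.*

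1. *The functions $\mathrm{lo}$ and $\mathrm{hi}$ are non-decreasing on the live inputs, and $R(x)$ consists of all live outputs in $[\mathrm{lo}(x),\mathrm{hi}(x)]$.*
2. *If $x<x'<x''$ are inputs and $x,x''$ reach a common vertex, then $R(x')\subseteq R(x)\cup R(x'')$.*
3. *For every vertex $u$, there are two outputs such that every live input reaching $u$ reaches one of them.*

*Proof.* If $x<x'$ and $y<y'$, then a path from $x$ to $y'$ meets every path from $x'$ to $y$. If both paths exist, $x$ therefore reaches $y$ and $x'$ reaches $y'$. This gives monotonicity. Now let $y$ be a live output strictly between $\mathrm{lo}(x)$ and $\mathrm{hi}(x)$, reached by $x'\ne x$. The path from $x'$ to $y$ meets the path from $x$ to $\mathrm{lo}(x)$ or the one to $\mathrm{hi}(x)$. This proves (1).

For (2), the paths from $x$ and $x''$ to the common vertex separate $x'$ from all outputs. So every path from $x'$ to an output meets one of them.

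For (3), let $x$ and $x''$ be the first and last live inputs that reach $u$. By (2), each live input between them shares an output with $x$ or with $x''$. By (1), it then reaches $\mathrm{hi}(x)$ or $\mathrm{lo}(x'')$. ∎

For each index pair $(i,j)$ we form a square *cell* with two ports on each side. The inputs run down the left side and then along the bottom. The outputs run along the top and then down the right side. The first input has an edge to the first output. The other three inputs have edges to a center of weight $d(P(i),Q(j))$, which has edges to the other three outputs.

We glue the cells into a grid. The center of cell $(i,j)$ is then followed by the centers of $(i+1,j)$, $(i,j+1)$ and $(i+1,j+1)$. Hence $d_{dF}(P,Q)\le\delta$ if and only if the last input of the first cell reaches the second output of the last cell. Every rectangle of cells is a network.

We keep each curve in a weight-balanced B-tree [ArV03] with levels $0,\dots,\lceil\log_8 n\rceil$. Level $0$ consists of the single vertices, and the top level of the whole curve. An interval of level $i$ has at most $2\cdot 8^i$ vertices, and at least $8^i/2$ unless it is alone on its level. It is a union of $O(1)$ intervals of level $i-1$. After an edit, these conditions are restored bottom-up by merging siblings and splitting intervals near their middle. This changes $O(1)$ intervals per level.

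The product of two intervals of level $i$ is an array of $O(1)$ products of level $i-1$. We assemble it by $O(1)$ binary merges, first within each row of the array and then across the rows. All rectangles obtained in this way are *blocks* of level $i$, and the cells are the blocks of level $0$. We write $k(B)$ for the number of inputs of a block $B$. Ports are numbered locally within each block.

**Observation 2.** *The blocks form a binary tree of depth $O(\log n)$. Level $i$ has $O((n/8^i)^2)$ blocks, each with $O(8^i)$ ports. An edit replaces $O(n/8^i)$ of them.*

Let $B$ have children $B_1$ (left or lower) and $B_2$. Some inputs of $B$ belong to $B_2$, and some outputs belong to $B_1$. We extend these ports past the other child by *wires*, that is, isolated edges from an input to an output. We regard the wires as part of the children. Then $B$ is the serial composition of $B_1$ and $B_2$ along $k(B)$ *middle ports*. Subscripts $1$ and $2$ refer to the two children.

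### 2.2 Range successor queries

**Observation 3.** *Let $O(n)$ keys be stored in index order in a balanced tree with subtree minima. Given $\delta$ and $s$ intervals of indices, after $O((s+1)\log n)$ time we can answer the following queries in $O(\log n)$ time each: find the next, or previous, index that has key at most $\delta$ and lies outside all the intervals.*

Indeed, we merge overlapping intervals and precompute the answers at their ends by one sweep in each direction. We also use layered range trees [BCKO08]. For $k$ points in the plane, they are built in $O(k\log k)$ time. They count the points in an axis-parallel rectangle in $O(\log k)$ time and report them in constant additional time per point.

## 3 Key Lemma

Fix a parameter $w\ge4$.

**Definition (heavy and false inputs).** An input $x$ of a block $B$ is *heavy* at threshold $\delta$ if one of the following holds:

- $|R(x)|>w$;
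- $x$ is heavy in $B_1$;
- $x$ reaches a middle port that is heavy as an input of $B_2$.

Otherwise $x$ is *light*. Inputs of cells and of wires are light. An input is a *candidate* if it is live or heavy. A candidate that is not live is *false*.

A heavy input stays heavy as $\delta$ grows. Blocks with $k(B)\le w$ have no heavy inputs; we call all other blocks *large*.

Our data structure will know the candidates for every threshold, but not which of them are false. A *cover* for the inputs of $B$ is a family of intervals that contains all false inputs and no live input. The key lemma shows that there is always a small cover.

For the analysis only, mark in each block the live inputs of ranks $w,2w,\dots$, and likewise the live outputs. The marks in $B$ and its descendants are the *hubs* of $B$. Their number is at most
$$\eta(B)=\sum_{B'}2\lfloor k(B')/w\rfloor,$$
where $B'$ ranges over $B$ and its descendants.

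**Lemma 4 (Key Lemma).** *Fix a block $B$ and a threshold.*

1. *Every heavy input reaches a hub of $B$.*
2. *In the ordered sequence of candidate inputs, the false ones form at most $\eta(B)$ maximal runs.*
3. *Let $X$ be a set of live inputs such that each output is reached by at most $c$ members of $X$. Then each hub is reached by at most $2c$ members of $X$.*

*Proof.* If $|R(x)|>w$, then by Lemma 1(1) the input $x$ reaches more than $w$ consecutive live outputs. One of these is marked. The other two cases of the definition follow by induction, which proves (1).

For (2), choose one input from each run. Each chosen input is heavy, so it reaches a hub. Suppose that two of them reach the same hub. There is a live input between them, so by Lemma 1(2) one of the two is live, a contradiction.

Statement (3) follows from Lemma 1(3). ∎

## 4 Dynamic Fréchet Distance

**The Data Structure.** For each input $x$ of each block, we store:

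- the least threshold $h(x)$ at which $x$ is heavy, possibly $\infty$;
- the list of all outputs $y$ with $b(x,y)<h(x)$, where $b(x,y)$ is the least threshold at which $x$ reaches $y$;
- the least threshold $c(x)$ at which $x$ is a candidate, which is the minimum of $h(x)$ and the values in the list.

A list has at most $w$ entries. It is sorted by $b(x,y)$ and carries prefix minima and maxima of $y$. So for light $x$, we obtain $\mathrm{lo}(x)$ and $\mathrm{hi}(x)$ in $O(\log n)$ time. We store the mirrored data for the outputs.

The keys $h$ and $c$ are kept in trees as in Observation 3. One more such tree holds the middle ports. The key of a middle port is the larger of its two $c$-values, as an output of $B_1$ and as an input of $B_2$.

### 4.1 Updates

**Lemma 5.** *The data of a block with $k$ inputs can be computed from that of its children in $O(k\min\{k,w\}\log^2 n)$ time.*

*Proof.* We treat the inputs; the outputs are symmetric. Let $V$ be the sorted set of all values stored in the two children, together with $-\infty$. For an input $x$, let
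$$h'(x)=\min\Big\{h_1(x),\ \min_v\max\{b_1(x,v),h_2(v)\}\Big\},$$
where $v$ ranges over the list of $x$ in $B_1$. For $\delta\ge h'(x)$, the input $x$ is heavy. For $\delta<h'(x)$, it is light in $B_1$, and every middle port it reaches is light in $B_2$.

For a middle port $v$, let $a(v)$ be the minimum of $b_1(x,v)$ over all list entries $(x,v)$ of $B_1$. For an output $y$, let $a(y)$ be the minimum of $\max\{a(v),b_2(v,y)\}$ over all list entries $(v,y)$ of $B_2$. If $a(y)\le\delta$, then $y$ is live. Conversely, if $\delta<h'(x)$, then every $y\in R(x)$ has $a(y)\le\delta$. By Lemma 1(1), a live $x$ with $\delta<h'(x)$ therefore satisfies
$$R(x)=\{y\in[\mathrm{lo}(x),\mathrm{hi}(x)] : a(y)\le\delta\}.$$

To find the ends of this interval, consider the ports $v$ in the list of $x$ with $\max\{b_1(x,v),c_2(v)\}\le\delta$. These are exactly the ports in $R_1(x)$ that are live in $B_2$. If there are none, $x$ is not live. Otherwise $\mathrm{lo}(x)$ is $\mathrm{lo}_2$ of the first one, and $\mathrm{hi}(x)$ is $\mathrm{hi}_2$ of the last one.

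We sort the list of $x$ by these maxima, with prefix minima and maxima of $v$, and we build one range tree on the points $(y,a(y))$. For any $\delta<h'(x)$, we can then compute $|R(x)|$, or test membership in $R(x)$, in $O(\log n)$ time.

A binary search finds the largest $\delta_x\in V$ with $\delta_x<h'(x)$ and $|R(x)|\le w$. Then $h(x)$ is the minimum of $h'(x)$ and the successor of $\delta_x$ in $V$, if there is one. We report $R(x)$ at threshold $\delta_x$ and find $b(x,y)$ for each reported $y$ by another binary search in $V$. This takes $O(\min\{k,w\}\log^2n)$ time per input. ∎

After an edit, we rebuild the replaced blocks bottom-up. By Observation 2, this takes $O(nw\log^3 n)$ time.

### 4.2 Decision Algorithm

Fix a query threshold $\delta$. A middle port is a *survivor* if it is live both as an output of $B_1$ and as an input of $B_2$. A *gap* is a maximal interval of middle ports without survivors. An input that is live in $B_1$ fails to be live in $B$ exactly if $R_1(x)$ lies inside one gap.

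We call a block $B$ *prepared* if it is not large, or if all of the following hold:

- its children are prepared;
- we have covers of size at most $\eta(B)$ for its inputs and for its outputs;
- we can find the next or previous survivor in $O(\log n)$ time.

Blocks that are not large have empty covers. Computing $\mathrm{lo}(x)$ and $\mathrm{hi}(x)$ for a live input is called a *trace*. The mirrored operation finds the first and last input that reach a live output.

**The Query Algorithm.** We prepare the large blocks bottom-up. For a block $B$, we proceed as follows.

- **Step (A).** Apply Observation 3 to the middle ports, excluding the output cover of $B_1$ and the input cover of $B_2$. The remaining ports with key at most $\delta$ are exactly the survivors.
- **Step (B).** Collect the inputs that are live and heavy in $B_1$ into *groups*, such that the live inputs of one group reach a common middle port.
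- **Step (C).** Compute a cover of size $O(\eta(B))$ for the inputs of $B$.
- **Step (D).** Merge overlapping intervals of this cover. Shrink each interval to its first and last candidate, dropping it if it has none. Then join consecutive intervals that have no candidate between them.

We repeat Steps (B)–(D) in mirrored form for the outputs.

**Theorem 6.** *Given $\delta$, the data structure decides whether $d_{dF}(P,Q)\le\delta$ in $O((n/w)^2\log^3 n)$ time.*

*Proof.* Steps (B) and (C) take $O(\eta(B)\log^2n)$ time by Lemma 8 below. Steps (A) and (D) take $O(\eta(B)\log n)$ time by Observation 3. After Step (D), the intervals correspond to the maximal runs of false candidates. By Lemma 4(2) there are at most $\eta(B)$ of them, so $B$ is prepared.

Only levels with $8^i=\Omega(w)$ contain large blocks. By Observation 2,
$$\sum_B\lfloor k(B)/w\rfloor=\sum_{i:\,8^i=\Omega(w)}O\!\left(\frac{n^2}{8^iw}\right)=O\!\left(\frac{n^2}{w^2}\right).$$
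Each block has $O(\log n)$ ancestors, so $\sum_B\eta(B)=O((n/w)^2\log n)$.

Once the root is prepared, its covers tell us whether the designated input and output are live. If both are, one trace decides the query by Lemma 1(1). ∎

#### 4.2.1 Traces

**Lemma 7.** *Let $B$ be prepared, and let $X$ be a set of live inputs such that each output is reached by at most $c$ of them. Tracing the members of $X$ one by one takes $O((|X|+c\,\eta(B))\log^2n)$ time in total.*

*Proof.* If $x$ is light, we use its list. Otherwise we compute $\mathrm{hi}_1(x)$ recursively, find the last survivor $v\le\mathrm{hi}_1(x)$, and return $\mathrm{hi}_2(v)$, again computed recursively. Since $x$ is live, $v$ is the last survivor in $R_1(x)$. The answer is therefore correct by Lemma 1(1). We compute $\mathrm{lo}(x)$ symmetrically.

Each of the two computations visits a descendant at most once. It recurses from a block $B'$ only at a heavy input of $B'$ that $x$ reaches. By Lemma 4(1), $x$ then reaches a hub of $B'$. A hub belongs to $O(\log n)$ blocks. So if $x$ reaches $p$ hubs, there are $O(1+p\log n)$ calls, each taking $O(\log n)$ time. By Lemma 4(3), the numbers $p$ sum to at most $2c\,\eta(B)$. ∎

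#### 4.2.2 Step (B) and Step (C)

**Lemma 8.** *Steps (B) and (C) can be carried out in $O(\eta(B)\log^2 n)$ time.*

*Proof.* All traces in this proof take place in $B_1$, which is prepared.

*Step (B).* Let $x_1$ be the first input that is live and heavy in $B_1$. Given $x_i$, let $z_i=\mathrm{hi}_1(x_i)$, and let $x_i'$ be the last input that reaches $z_i$. Let $x_{i+1}$ be the first input after $x'_i$ that is live and heavy in $B_1$. We find it by Observation 3, using the keys $h_1$ and the input cover of $B_1$. The $i$-th group is $[x_i,x_i']$. By Lemma 1(1), all inputs in this group that are live in $B_1$ reach $z_i$.

Since $x_{i+1}$ does not reach $z_i$, we have $\mathrm{lo}_1(x_{i+1})>z_i$. The sets $R_1(x_i)$ are thus pairwise disjoint. By Lemma 4(1) and (3), there are at most $2\eta(B_1)$ groups.

Moreover, no input reaches more than two of the ports $z_i$. Indeed, an input $x$ that reaches $z_i$ satisfies $x<x_{i+1}$, and hence $\mathrm{hi}_1(x)\le z_{i+1}$. So Lemma 7 applies to the traces from the $x_i$ with $c=1$, and to the mirrored traces from the $z_i$ with $c=2$.

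*Step (C).* We output three kinds of intervals. Below, $v<v'$ denote the survivors on the two sides of a gap. If one of them does not exist, the corresponding condition is dropped.

1. We output the input cover of $B_1$.
2. For each gap containing some $z_i$, we output the interval strictly between the last input that reaches $v$ and the first input that reaches $v'$.
3. For each gap containing an interval of the input cover of $B_2$, consider the inputs that are live in $B_1$ and lie outside all groups. We output the interval spanned by those among them with $v<\mathrm{lo}_1(x)$ and $\mathrm{hi}_1(x)<v'$.

These are $O(\eta(B))$ intervals. By Lemma 1(1), every input in them is either not live in $B_1$ or has $R_1(x)$ inside a gap. So they contain no live input of $B$.

Now let $x$ be false in $B$. Then $x$ is heavy in $B$ and $R(x)$ is empty. If $x$ is not live in $B_1$, it must be heavy in $B_1$, so it lies in an interval of kind 1. Otherwise $R_1(x)$ lies inside a gap. If $x$ belongs to a group, this gap contains some $z_i$, and $x$ lies in an interval of kind 2. If $x$ belongs to no group, it is light in $B_1$, so it reaches a middle port that is heavy in $B_2$. This port is not a survivor, so it is false in $B_2$. Hence $x$ lies in an interval of kind 3. The intervals therefore form a cover.

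It remains to bound the time. For kind 2, we trace backwards from the survivors that bound the chosen gaps. An interval $[\mathrm{lo}_1(x),\mathrm{hi}_1(x)]$ contains at most two ports $z_i$, and hence at most two chosen gaps entirely. So it contains at most six of these survivors, and Lemma 7 applies with $c=6$.

For kind 3, the inputs under consideration are light in $B_1$. We can find the next one in $O(\log n)$ time by Observation 3, excluding the groups and the cover of $B_1$. As $\mathrm{lo}_1$ and $\mathrm{hi}_1$ are monotone, two binary searches find the interval in $O(\log^2n)$ time. ∎

### 4.3 Critical values

The discrete Fréchet distance is one of the values $d(P(i),Q(j))$. We keep these values in a balanced search tree, which costs $O(n\log n)$ time per edit. Descending this tree with Theorem 6 finds the distance after $O(\log n)$ decisions. The blocks of one level occupy $O(n^2)$ space, and by Lemma 5 they can be built in $O(n^2\log^2n)$ time. We obtain the following result.

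**Theorem 9.** *For $4\le w\le n$, there is a deterministic data structure for two curves of complexity at most $n$ with size $O(n^2\log n)$ and preprocessing time $O(n^2\log^3n)$. It supports edits in $O(nw\log^3n)$ time and returns $d_{dF}(P,Q)$ in $O((n/w)^2\log^4n)$ time, both in the worst case. In particular, the exact distance can be maintained in $O(n^{4/3}\log^4n)$ time per edit.*

## 5 A Matching Lower Bound in 1D

**Theorem 10.** *Assume SETH, and let $c,\varepsilon>0$. No data structure for two curves in $\mathbb R$ of complexity at most $n$ has preprocessing time $O(n^c)$ and supports both substitutions in $Q$ and queries for $d_{dF}(P,Q)$ in amortized time $O(n^{4/3-\varepsilon})$. The same holds for $d_F(P,Q)$. Integer coordinates with $O(\log n)$ bits suffice.*

We first show that curves can simulate a simple kind of nondeterministic program. We then build a program of length about $H^3$ that examines $H^6$ truth assignments using about $H^2$ modifications and queries.

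### 5.1 Programs and their curves

Fix integers $H\le U$ and $J$. A program is executed with a *parameter* $t\in\{0,\dots,H-1\}$ and acts on a position $z\in\mathbb Z$. An *atom* is a condition of one of the forms
$$t\ge t_0\qquad\text{or}\qquad z\in[a,\,b+\kappa t)+M\mathbb Z .$$
Here $t_0,a,b$ are integers, $M$ is a power of two, and $\kappa$ is zero or a power of two. All of these have absolute value at most $U$. A *gate* is a disjunction of at most $J$ conjunctions, each of at most three atoms.

A *program* is a sequence of rows, each with a gate. There are two types of rows.

- In a *move*, the position may stay at $z$. It may also step to $z+1$ if the gate holds at $z$.
- In a *filter*, the position stays at $z$, and the gate must hold at $z$.

A *run* is a sequence of positions that obeys these rules. The program *accepts* $t$ if some run starting at $0$ passes through all rows. The *greedy* run through a sequence of moves steps whenever it can. A run that starts at or to the left of the greedy run never overtakes it.

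**Lemma 11.** *For a program with $N\le U$ rows, we can construct an integer $\Delta=U^{O(1)}$ and curves $P,Q$ in $\mathbb R$ of complexity $N(J\log U)^{O(1)}$ such that, for every $t$,*
$$\text{the program accepts }t\iff d_{dF}(P,Q)\le10\Delta+t\iff d_F(P,Q)\le10\Delta+t .$$
*Replacing the gate of one row substitutes $(J\log U)^{O(1)}$ vertices of $Q$ and changes nothing else. The construction takes $(J\log U)^{O(1)}$ time per row.*

*Proof.* We proceed in three stages.

*Linear inequalities.* Before row $i$, represent position $z$ by the *column* $u=z+(i-1)+o_i$, where $o_i$ is the number of earlier filters. Staying in a move now advances $u$ by one. Stepping in a move, or passing a filter, advances $u$ by two. Atoms in $z$ translate into atoms in $u$.

Consider an atom of the second form. By shifting $a$ and $b$ together, we may assume $0\le a<M$. With $y=u\bmod M$, the atom holds exactly if
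$$a\le y\le b-1+\kappa t\qquad\text{or}\qquad y\le b-M-1+\kappa t .$$
Each of these inequalities, and also $t\ge t_0$, can be written as $f(u)\le\theta+t$ for a constant $\theta$ and a function $f$ from the family
$$F=\{0\}\cup\{\pm H(u\bmod M)\}_M\cup\{(u\bmod M)/\kappa\}_{M,\kappa\ge1}.$$
For example, $y\ge a$ is equivalent to $-Hy\le-Ha+t$, because $0\le t<H$. The family has size $O(\log^2U)$.

Expanding a gate gives a disjunction of $G=8J$ *terms*, where we pad with false terms if necessary. We keep only the strongest inequality for each $f$ and add vacuous ones. Then term $g\in\{1,\dots,G\}$ has the form
$$f(u)\le\theta_{g,f}+t\quad\text{for all }f\in F.$$
We add a term $0$ of the same form, which is always true for a move and always false for a filter. A row allows $u\to u+1$ exactly if term $0$ holds. It allows $u\to u+2$ exactly if one of the other terms holds. Fix an integer $W=U^{O(1)}$ that bounds $H$, all $|f(u)|$, and all possible $|\theta_{g,f}|$.

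*Text and pattern.* A *text* is a sequence of numbers, and a *pattern* is a sequence of jokers and tests. A *joker* consumes zero or one text entries. A *test* $\theta$ consumes one entry $p$ and requires $p+t\ge\theta$. The pattern *matches* if it can consume the whole text in order.

Our text has one *unit* for each column $u=0,\dots,2N$. The unit begins with the marker $3W$. For each pair $(g,f)\in\{0,\dots,G\}\times F$, it continues with a segment of $G+1$ entries indexed $0,\dots,G$. Entry $g$ of this segment is $-f(u)$, and the other entries are $W$. A unit thus has length $L=1+(G+1)^2|F|$.

Each row of the program contributes the following items to the pattern:

1. the test $3W$, which only markers pass;
2. $G$ jokers;
3. for each pair $(g,f)$, the test $-\theta_{g,f}$, followed by $G$ tests $-W$, which always pass;
4. $L-1$ jokers.

The pattern ends with the test $3W$ and as many jokers as the text has entries.

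Suppose a row starts at the marker of column $u$, and its first $G$ jokers consume $g$ entries. Then the test $-\theta_{g',f}$ reads entry $g$ of the segment $(g',f)$. So all tests of the row pass exactly if term $g$ holds at $u$.

The tests of the row consume $L$ entries, and its jokers consume fewer than $2L$. Since the next test must read a marker, the jokers consume either $0$ or $L$ entries in total. The first is possible exactly for $g=0$, and the second exactly for $g\ge1$. Hence the pattern matches if and only if the program accepts $t$.

*Curves.* Let $\Delta=3W$, and let $p_1,p_2,\dots$ be the text. Define
$$P=\langle10\Delta,\ 25\Delta+p_1,\ 0,\ 10\Delta,\ 25\Delta+p_2,\ 0,\ \dots,\ 0,\ 10\Delta\rangle .$$
We call the vertices $25\Delta+p_i$ *peaks*. The curve $Q$ starts at $0$ and has one *tooth* per pattern item, in which it rises to an apex and returns to $0$. The apex is $20\Delta$ for a joker and $35\Delta+\theta$ for a test $\theta$. Let $\delta=10\Delta+t$, so that $\delta\le11\Delta$.

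Suppose the pattern matches. Between two items, we keep $P$ at $10\Delta$ and $Q$ at $0$. For a joker that consumes nothing, $P$ waits while $Q$ traverses the tooth. For an item that consumes $p$, both curves advance to the peak and the apex, then both advance to $0$, and then $P$ advances to $10\Delta$. The distance between peak and apex is at most $6\Delta$ for a joker. For a test it is $10\Delta+\theta-p\le\delta$. Hence $d_F\le d_{dF}\le\delta$.

Conversely, suppose $d_F(P,Q)\le\delta$. The peaks and the apexes of tests are signature vertices in the sense of [DKS16]. We need a special case of the coupled visiting orders of Blank and Driemel [BD24], which we prove directly.

When $P$ is at a peak, $Q\ge13\Delta$. We assign the peak to the tooth that $Q$ is traversing at this time. Between two peaks, $P$ visits $0$, and then $Q\le11\Delta$. Since a tooth is unimodal, different peaks are assigned to different teeth, in order.

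Now consider the tooth of a test $\theta$. At both of its ends, $P\le11\Delta$. At its apex, $P\ge25\Delta+\theta-t>11\Delta$. So the maximum of $P$ during this tooth is attained at a peak $25\Delta+p$ with $p+t\ge\theta$, and this peak is assigned to the tooth. The assignment is therefore a match. ∎

Multiplying all coordinates and thresholds by the largest possible $\kappa$ makes them integers.

### 5.2 Layers

Let $\Phi$ be a $k$-CNF formula with $v$ variables and $D=v^{O(1)}$ clauses. By repeating clauses, we may assume that $D\ge4$ is a power of two. Let $r$ be a constant, let $\beta\ge16$ be a power of two, and put $H=\beta^r$. We will choose these values so that $6\log_2H\le v$ and $\log H=\Theta(v)$. Constants in $O(\cdot)$ may depend on $r$. Define
$$\sigma_\ell=2^\ell D,\qquad \Pi_\ell=16^\ell D^2H/4,\qquad q_\ell=\beta^{r-\ell},\qquad\Pi=\Pi_{r+1}.$$

A parameter $t$ is *admissible* if all of its $r$ digits in base $\beta$ are less than $\beta/8$. There are $H/8^r$ admissible values. Our program will contain $8^rH^2$ subprograms called *layers*.

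We split the variables into five sets. Their assignments are indexed by:

1. $\lfloor z/D\rfloor\bmod H$, for a position $z$;
2. $\lfloor z/\Pi\rfloor\bmod H^2$;
3. the index $j$ of a layer;
4. an admissible parameter $t$;
5. an assignment $s$ to the remaining $v-6\log_2H$ variables.

The variables of the first two sets are disjoint sets of bits of $z$. A literal on one of them is therefore an atom, also after translating $z$ by a constant. For given $s$ and admissible $t$, layer $j$ is *successful* if the assignment $(z,j,t,s)$ satisfies $\Phi$ for some $z$.

Layer $j$ consists of one round for each clause $i=1,\dots,D$, followed by the filter $z\equiv0\pmod D$. Round $i$ has two parts.

- First comes one *data move*. Its gate is $z\equiv i-1\pmod D$ if $j$ or $s$ satisfies clause $i$. Otherwise its gate is false.
- Then, for $t_0=0,\dots,H-1$, come $D$ moves with gate $t\ge t_0+1$. If $t_0$ is admissible, the first of these moves has an *extra* alternative. It requires that $t\ge t_0$, that $z\equiv i-1\pmod D$, and that clause $i$ is satisfied by $t_0$ or by the position $z-it_0D-(i-1)$.

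All gates fit our format with $J=v+2$. Only the data moves depend on $s$.

**Lemma 12.** *Let $t$ be admissible and $z\in D\mathbb Z$. Layer $j$ has a run from $z$ to $z+D^2t$. If $(z,j,t,s)$ satisfies $\Phi$, it also has a run from $z$ to $z+D^2t+D$. Otherwise, every run that starts at or to the left of $z$ ends at or to the left of $z+D^2t$.*

*Proof.* Taking just the steps with $t_0<t$ gives the first run.

We claim that after round $i$, the greedy run from $z$ is at $z+itD+m_i$. Here $m_i\le i$ is the largest number such that $(z,j,t,s)$ satisfies clauses $1,\dots,m_i$.

In round $i$, the moves with $t_0<t$ contribute $tD$, and those with $t_0>t$ contribute nothing. If $m_{i-1}<i-1$, the congruence modulo $D$ rules out both the data move and the extra step for $t_0=t$. Suppose $m_{i-1}=i-1$. If the data move is taken, the congruence rules out the extra step. If it is not taken, the extra alternative is evaluated at position $z+itD+(i-1)$, so it tests clause $i$ on $t$ and $z$. This proves the claim.

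The greedy run thus gains the additional $D$ steps exactly if all clauses are satisfied. Otherwise, the last filter removes every run that is beyond $z+D^2t$. ∎

### 5.3 Modules

We want to detect the additional gain of Lemma 12 for many starting positions at once. For this, a run must not fall so far behind that it is mistaken for a run with a different start. Filters can prevent this, but their locations depend on $t$, and moving all of them for every $t$ is too expensive.

We therefore proceed in levels. On each level, we pack the relevant positions together to open periodic empty ranges. The filters go into these ranges, whose locations depend only on the leading digits of $t$. Afterwards we unpack the positions again.

A *module of level $0$* is a layer, and we put $S_0(t)=D^2t$. For $1\le\ell\le r$, we define modules of level $\ell$, together with their *shift* $S_\ell(t)$. Abbreviate
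$$\pi=\Pi_\ell,\quad q=q_\ell,\quad\gamma=\lfloor t/q\rfloor,\quad S=S_{\ell-1}(\gamma q),\quad e=2\pi(t-\gamma q)/q .$$
A module of level $\ell$ has three parts.

- **Packing.** There are $\pi$ moves, indexed $\tau=0,\dots,\pi-1$. Move $\tau$ has the gate $z\in[\tau,2\pi-\tau)+\pi\mathbb Z$.
- **Body.** There are $8\beta$ modules of level $\ell-1$. The $i$-th one is followed by the filter $z\in iS+[0,3\pi/4)+\pi\mathbb Z$.
- **Unpacking.** For each $g=0,\dots,\beta^\ell-1$, there is a *section* of $\pi$ moves. Its move $\tau\in\{0,\dots,\pi-1\}$ has the gate
$$t\ge gq\quad\text{and}\quad z\in\big[\,2\tau+1,\ \tau+\pi/2+2\pi(t-gq)/q\,\big)+\pi\mathbb Z .$$
The $i$-th quarter of the section, for $i=1,\dots,4$, is followed by a filter. Its gate is $z\in i\pi/4+[0,3\pi/4)+\pi\mathbb Z$ if $g<\gamma$, and it is true otherwise.

We set
$$S_\ell(t)=\pi+8\beta S+\gamma\pi+2e .$$

The moves introduced here never change. The filters depend on $\gamma$, and the reduction will rewrite them when $\gamma$ changes. A module is *successful* if one of its layers is.

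**Lemma 13.** *Let $t$ be admissible, and let all filters be set for $t$. Then $S_\ell(t)$ is a multiple of $\sigma_\ell$, and*
$$S_\ell(t)=\Pi_\ell\big(N_\ell+4(t\bmod q_\ell)/q_\ell\big)\tag{1}$$
*for an integer $N_\ell$ that depends only on $\lfloor t/q_\ell\rfloor$. Every module of level $\ell$ has the following properties.*

- *(a) For $z\in\sigma_\ell\mathbb Z$, there is a run from $z$ to $z+S_\ell(t)$.*
- *(b) Every run from any position $z$ ends at or to the right of $z+S_\ell(t)-4\Pi_\ell$.*
- *(c) If the module is not successful and $z\in\sigma_\ell\mathbb Z$, then every run that starts at or to the left of $z$ ends at or to the left of $z+S_\ell(t)$.*
- *(d) If the module is successful, then any $2^\ell(H+1)$ consecutive multiples of $\sigma_\ell$ include two neighbors $z,z+\sigma_\ell$ with the following property. For some $z'\equiv z\pmod\Pi$, there is a run from $z'$ to $z'+\sigma_\ell+S_\ell(t)$.*

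*Proof.* For $\ell=0$, equation (1) holds with $N_0=0$. Properties (a) and (c) follow from Lemma 12. Property (b) holds because $S_0(t)\le4\Pi_0$ and runs never move left. For (d), the first $H$ of the given positions realize all assignments to the first variable set. Adding multiples of $\Pi$ then realizes all assignments to the second set without changing the first.

Let $\ell\ge1$, and write $\sigma=\sigma_{\ell-1}$. The value $\gamma q$ is admissible. Equation (1) for level $\ell-1$, together with $\pi=16\Pi_{\ell-1}$ and $q_{\ell-1}=\beta q$, gives
$$S_{\ell-1}(t)=S+\frac e{8\beta}\qquad\text{and}\qquad8\beta S\in\pi\mathbb Z .$$
In particular, $e$ is a multiple of $\sigma$. This proves (1) and the divisibility claim for level $\ell$. Since $t$ is admissible, $t-\gamma q<q/8$, and so $0\le e<\pi/4$.

*Property (a).* Write $z=m\pi+2u$ with $0\le u<\pi/2$, so that $u\in\sigma\mathbb Z$. We describe a *canonical run* from $z$, which is greedy during packing and unpacking.

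During packing, the run steps in move $\tau$ as long as $2u+\tau<2\pi-\tau$, that is, for $\tau<\pi-u$. It is then at $(m+1)\pi+u$. For $\tau\ge\pi-u$ we have $u<\tau$ and $\pi+u\ge2\pi-\tau$, so it stays there.

In the body, we apply (a) for level $\ell-1$. After the $i$-th submodule, the position is
$$(m+1)\pi+iS+u+\frac{ie}{8\beta}.$$
It passes the filter because $u+e<3\pi/4$. At the end of the body, its residue modulo $\pi$ is $u'=u+e$, which lies in $[e,e+\pi/2)$.

During unpacking, consider first a section $g<\gamma$. The intervals in its gates have length at least $\pi$, so all these gates hold. The run advances by $\pi$ and passes the four filters. In the sections $g>\gamma$, no gate of a move holds.

In section $\gamma$, the interval of move $\tau$ is $[2\tau+1,\tau+\pi/2+e)$. For $\tau<u'$ it contains $u'+\tau$, so the run takes $u'$ steps. For $\tau\ge u'$, the run stays. Indeed, $2u'<2\tau+1$, and the interval is either empty or satisfies $\tau+\pi/2+e<\pi+2e\le\pi+2u'$.

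The final position is therefore $(m+1)\pi+8\beta S+\gamma\pi+2u'=z+S_\ell(t)$.

*Property (c).* No run overtakes the canonical run during packing or unpacking, where the latter is greedy. In the body, none does so by (c) for level $\ell-1$.

*Property (b).* Let the run start at $z\in[m\pi,(m+1)\pi)$. We claim that after the $i$-th filter of the body, it is at or to the right of $m\pi+iS$. By induction on $i$, and since $S_{\ell-1}(t)\ge S$ and $4\Pi_{\ell-1}=\pi/4$, it reaches this filter at or to the right of $m\pi+iS-\pi/4$. The filter excludes $[m\pi+iS-\pi/4,\ m\pi+iS)$, which proves the claim.

In the same way, each filter in a section $g<\gamma$ raises this lower bound by $\pi/4$. So the run ends at or to the right of
$$m\pi+8\beta S+\gamma\pi>z+S_\ell(t)-2\pi-2e>z+S_\ell(t)-4\pi .$$

*Property (d).* Let $\mu=2^{\ell-1}(H+1)$. Each interval $[m\pi,(m+1)\pi)$ contains $\pi/\sigma_\ell\ge\mu$ multiples of $\sigma_\ell$. So among the $2\mu$ given positions, some $\mu$ consecutive ones lie in one such interval. Their canonical runs enter a successful submodule at $\mu$ consecutive multiples of $\sigma$.

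Apply (d) for level $\ell-1$ to these positions. Translating by a multiple of $\Pi$ maps canonical runs to canonical runs. So after such a translation, we can follow one canonical run up to the submodule, switch inside it to the next canonical run, and follow that run to the end. ∎

### 5.4 The reduction

*Proof of Theorem 10.* Let $x$ be a multiple of $\sigma_r$ in $[0,\Pi/2)$. The program for the triple $(s,t,x)$ consists of:

1. $H^2\Pi$ moves whose gates are true;
2. the filter $z\equiv x\pmod\Pi$;
3. $H$ modules of level $r$, of which the $i$-th is followed by the filter $z\in iS_r(t)+[0,3\Pi/4)+\Pi\mathbb Z$;
4. the filter $z\equiv x+\sigma_r+HS_r(t)\pmod\Pi$.

It has $H(8\beta)^r=8^rH^2$ layers, as required.

*Correctness.* We claim that, for fixed $s$ and admissible $t$, some choice of $x$ makes the program accept $t$ if and only if some layer is successful.

Suppose no layer is successful, and consider a run that passes the first filter at $m\Pi+x$. By Lemma 13(c), it ends at or to the left of $m\Pi+x+HS_r(t)$. By Lemma 13(b) and $4\Pi_r=\Pi/4$, the filters between the modules force it to end at or to the right of $m\Pi+HS_r(t)$, exactly as in the proof of (b). Since $x+\sigma_r<\Pi$, the last filter rejects this run.

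Now suppose some layer is successful. There are at least $2^r(H+1)$ choices of $x$. By Lemma 13(a) and (d), there are two neighboring choices $x,x+\sigma_r$, an integer $m$, and a run through part 3 from $m\Pi+x$ to $m\Pi+x+\sigma_r+HS_r(t)$. This run passes the filters between the modules because $x+\sigma_r<\Pi/2$. All gates are periodic in $z$ with period $H^2\Pi$, so we may assume $0\le m<H^2$. Part 1 then reaches the start of this run, and the program accepts.

Hence we can decide whether $\Phi$ is satisfiable by trying all triples $(s,t,x)$. For each triple, we update the curves of Lemma 11 and compare their distance with $10\Delta+t$.

*Size.* A layer has $O(D^2H)$ rows. On level $\ell$, packing and unpacking add $O(\beta^\ell\Pi_\ell)$ rows, so a module of level $\ell$ has $O(D^2H\beta^\ell)$ rows. The whole program has $O(D^2H^3)$ rows, and we can take $U=H^{O(1)}$. By Lemma 11, the curves have complexity $n=H^3v^{O(1)}$.

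*Number of operations.* For each $s$, we go through the admissible $t$ in increasing order, and for each $t$ through all $x$. The number and the types of the rows never change. For one value of $s$, the gates change as follows.

- The $O(DH^2)$ data moves are rewritten once.
- There are $O(H^2/\beta^\ell)$ modules of level $\ell$. The $8\beta$ body filters of each depend only on $\gamma$, which takes at most $\beta^\ell$ values. This gives $O(\beta H^2)$ changes per level.
- The $4\beta^\ell$ unpacking filters of each such module are reset once and then switched on at most once. This gives $O(H^2)$ changes per level.
- The $H$ filters between the modules of level $r$ are rewritten for each $t$, giving $O(H^2)$ changes.
- The first and last filters are rewritten, and one query is made, for each of the $O(DH^2)$ pairs $(t,x)$.

In total, one value of $s$ costs $H^{2+1/r}v^{O(1)}$ substitutions and queries.

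*Running time.* Suppose that a data structure as in the theorem exists. We may assume $c\ge2$ and $\varepsilon<1/3$. Choose
$$r=\lceil1/\varepsilon\rceil\qquad\text{and}\qquad\beta=2^{\lfloor v/(6cr)\rfloor},$$
so that $H=\Theta(2^{v/(6c)})$. Preprocessing takes $2^{v/2}v^{O(1)}$ time. There are $2^v/H^6$ values of $s$, so all operations together take
$$\frac{2^v}{H^6}\cdot H^{2+1/r}\cdot H^{4-3\varepsilon}\cdot v^{O(1)}\ \le\ 2^vH^{-2\varepsilon}v^{O(1)}\ =\ 2^{(1-\varepsilon/(3c))v}v^{O(1)}$$
time. The saving in the exponent does not depend on $k$, which contradicts SETH. By Lemma 11, the argument applies to both $d_{dF}$ and $d_F$. ∎

## 6 Conclusions

Under SETH, maintaining the exact discrete Fréchet distance takes $n^{4/3\pm o(1)}$ time per edit, in 1D as well as in general metric spaces. The problem is thus polynomially harder than dynamic edit distance, and it can be solved polynomially faster than is known for dynamic DTW.

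Two questions remain. First, our lower bound covers the continuous Fréchet distance, but our data structure relies on having $O(1)$ ports per cell and does not extend to it directly. Second, we have shown the trade-off of Theorem 9 to be optimal only where update and query time are balanced.
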